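# Arbitrarily Slow Decay of Final State Uncertainty between Two Periodic Attractors of a Bouncing Inelastic Particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the map of an inelastic particle on a vibrating board, Fukano, Hayase and Nakanishi found numerically two periodic attractors with riddled-like basins and an uncertainty exponent of about $6\times10^{-4}$. We prove that at high driving frequency the uncertainty between two periodic attractors can decay arbitrarily slowly. Given any function $\phi(\epsilon)\to0$, there is a dense set of parameters at which two states a distance $\epsilon$ apart reach different attractors with probability greater than $\phi(\epsilon)$, for all small $\epsilon$. This is optimal, since the probability tends to zero for any pair of basins, riddled or not. Moreover, for every restitution constant and topologically generic large frequency, the uncertainty exponent is exactly zero and the basin boundary has Hausdorff dimension exactly two.

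**Keywords:** riddled basin, uncertainty exponent, transient chaos, boundary crisis, saddle-node bifurcation, bouncing inelastic particle

---

A particle that gains energy from a moving wall, as in Fermi's model of acceleration [1], is a classical source of chaos. Its dissipative version, an inelastic ball on a vibrating board, reduces for high bounces to an explicit map [2,3]. Fukano, Hayase and Nakanishi [4] observed that two periodic attractors of this map can have basins that look riddled. They measured the probability $f(\epsilon)$ that two states a distance $\epsilon$ apart have different fates [5], and fitted $f\sim\epsilon^\alpha$ with $\alpha=6.2\times10^{-4}$. Related behavior has been reported for the damped kicked rotor [6], for periodic windows [7] and for long chaotic transients [8], on the basis of numerical or scaling arguments. The classical rigorous examples of riddling [9,10] concern chaotic attractors in invariant submanifolds. Gorodetski's theorem on dimension two for the standard map [11] concerns the conservative case.

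In this paper we prove that, for two periodic attractors of the bouncing map, $\alpha$ can be exactly zero, and that $f$ can in fact exceed any prescribed function tending to zero. We know of no earlier result of the latter kind. The proof uses the anti-integrable limit [12], Newhouse's mechanism for persistent tangencies [13], which Duarte applied to the standard map [14], and the Palis–Takens rescaling [15]. The use of a slow passage through a saddle-node goes back to work on saddle-node cycles [16] and parabolic implosion [17,18]. Independent parameters were used to control different folds by Berger [19] and by Berger and Biebler [20]. We derive the versions that we need. The new step is to mix two given basins arbitrarily finely on a region of *fixed* area, and to repeat this without leaving out any scale.

The map of ref. 4 relates the time $t_n$ of a bounce and the speed $v_n$ after it by

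$$t_{n+1}=t_n+2v_n,\qquad v_{n+1}=rv_n+(1+r)(\sin\omega t_{n+1}+1), \tag{1}$$

where $0<r<1$ is the restitution constant and $t$ is taken modulo $2\pi/\omega$. With $\bar v=(1+r)/(1-r)$, the annulus $0\le v\le2\bar v$ is mapped into itself. A *sink* is a periodic orbit with both multipliers inside the unit circle. We call it *interior* if at least one of its bounces has $0.1\bar v<v<1.9\bar v$.

For two sinks with basins $\mathcal B_1,\mathcal B_2$, pick a point uniformly in the annulus and displace it by $\epsilon$ in a uniformly random direction. Then $f(\epsilon)$ is the probability that one of the two points is in $\mathcal B_1$ and the other in $\mathcal B_2$.

Fix an interval $I=(r_-,r_+)$ with $0<r_-<r_+<1$. There is $\omega_0=\omega_0(I)$ such that the following holds for every positive function $\phi$ with $\phi(\epsilon)\to0$ as $\epsilon\to0$.

**Theorem 1.** *Parameters with two interior sinks are open and dense in $I\times(\omega_0,\infty)$. Arbitrarily near any such parameter there is one at which the continuations of the two sinks satisfy*
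$$f(\epsilon)>\phi(\epsilon)\quad\text{for all sufficiently small }\epsilon,$$
*and $\partial\mathcal B_1\cap\partial\mathcal B_2$ has Hausdorff dimension $2$.*

**Theorem 2.** *Fix $r\in I$. For $\omega$ in a residual subset of $(\omega_0,\infty)$ there are infinitely many interior sinks. For any two of them,*
$$\alpha=\lim_{\epsilon\to0}\frac{\log f(\epsilon)}{\log\epsilon}=0,\qquad \dim_H(\partial\mathcal B_1\cap\partial\mathcal B_2)=2,$$
*and $f(\epsilon)>\phi(\epsilon)$ along a sequence $\epsilon\to0$.*

To prove these, put $x_n=\omega t_n$ and $k=2(1+r)\omega$. Then eq. (1) becomes

$$x_{n+1}+rx_{n-1}=h(x_n),\qquad h(x)=(1+r)x+k(1+\sin x). \tag{2}$$

The map $(x_{n-1},x_n)\mapsto(x_n,x_{n+1})$ has Jacobian $r$. The reduced speed obeys

$$W_n=\frac{x_n-x_{n-1}}k-\frac1{1-r},\qquad W_{n+1}=rW_n+\sin x_n. \tag{3}$$

An interior sink is one that has a point with $|W|<0.9/(1-r)$. We write $p=(r,k)$. The constants in $O(\cdot)$ depend only on $I$, and $k$ is large in terms of $I$. The complex disc of center $a$ and radius $s$ is $\Delta(a,s)$.

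First, we describe the orbits that avoid the critical phases. Put $\theta=r_-^2/2000$, and call $x$ *regular* if $|\cos x|\ge\theta$. A *code* is a real sequence $\bar x_n$ with $|W_n|\le3/(1-r)$ whose inner terms are regular and have *defect* $|\bar x_{n+1}+r\bar x_{n-1}-h(\bar x_n)|\le100$. The codes built below have defects under $50$ and $|W_n|\le2/(1-r)$. They therefore remain codes on a neighborhood of $p$ that does not depend on their length.

**Lemma 1.** *Let $\bar x_0,\dots,\bar x_N$ be a code, and let $x_0,x_N\in\mathbb C$ lie within $100$ of its ends. There is a unique solution of eq. (2) with $|x_n-\bar x_n|\le\theta/4$ for $0<n<N$. It is holomorphic in the end values and real when they are real. Its inner terms satisfy $x_n-\bar x_n=O(1/k)$, $\partial_kx_n=O(1/k)$ and $\partial_rx_n=O(1)$. Moreover,*

$$\frac{\partial x_1}{\partial x_N}=\frac1D,\qquad \frac{\partial x_{N-1}}{\partial x_0}=\frac{r^{N-1}}D,\qquad D=\prod_{n=1}^{N-1}\bigl(k\cos\bar x_n+O(1)\bigr). \tag{4}$$

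*The derivatives of the inner terms and of $\log D$ with respect to the end values are $O(1/k)$. A one-sided infinite code determines an orbit in the same way.*

*Proof.* On $\Delta(\bar x_n,\theta/4)$ the function $h$ is univalent, $|h'|\ge k\theta/2$, and the image contains $\Delta(h(\bar x_n),k\theta^2/8)$. Hence $x_n\mapsto h^{-1}(x_{n+1}+rx_{n-1})$ contracts the sup norm by a factor $O(1/k)$.

The linearized equation has a tridiagonal matrix $L$ with diagonal entries $h'(x_n)$ and off-diagonal entries $-1$ and $-r$. Put $D=\det L$. The corner entries of $L^{-1}$ give the two derivatives in eq. (4). Diagonal dominance gives the product formula and $|(L^{-1})_{mn}|\le(C/k)^{1+|m-n|}$. The other estimates follow from this bound and from $\partial\log D/\partial x_n=h''(x_n)(L^{-1})_{nn}=O(1)$. ∎

Codes are easy to build. Choose speeds $\hat W_n$ and phases $\vartheta_n$ with $\hat W_{n+1}=r\hat W_n+\sin\vartheta_n$. Lay out a sequence with these speeds, and move each term by at most $\pi$ to make it congruent to $\vartheta_n$ modulo $2\pi$. The defects are then at most $4\pi$.

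Since $\sin\vartheta_n$ can be chosen freely in $[-0.95,0.95]$, a code with a regular last term can be continued to any phase and, within $2\pi/k$, to any speed $|W|\le0.9/(1-r)$. It can thus be joined to a translate of any code having such a speed. We call this *steering*.

**Lemma 2.** *Given an interior sink, any code with a regular last term can be continued as follows. For a suitable fixed real last end value, all the real solutions of Lemma 1 end in a fixed compact subset of the basin, also at nearby parameters.*

*Proof.* Let $(u^*,x^*)$ be a point of the sink with $|W|<0.9/(1-r)$.

Choose $u^-<u^*<u^+$, at distances between $1$ and $8$ from $u^*$, with $\sin u^\pm=(1-r)W$ and $\cos u^\pm>0$. Backward codes of constant speed $W$ ending with $(u^\pm,x^*)$ give two curves $u=u^\pm+O(1/k)$. Similarly, choose $x^\pm\in2\pi\mathbb Z$ on the two sides of $x^*$. Forward codes starting with $(u^*,x^\pm)$ give two curves $x=x^\pm+O(1/k)$. These last two curves miss the basin, because derivatives grow exponentially along their orbits. The four curves bound a quadrilateral around $(u^*,x^*)$.

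In the plane, the component of the basin containing this point is mapped onto itself by an iterate followed by a translation. That map has constant Jacobian less than $1$, so the component has infinite area. It must therefore leave the quadrilateral, through one of the first two curves. Steer the given code into a long final piece of the corresponding backward code. The claim follows from eq. (4) and the openness of the basin. ∎

Second, we consider orbits that pass repeatedly near the critical phase $\pi/2$. A *word* $w$ is a code with $\bar x_0=\pi/2$, $\bar x_N=\pi/2+2\pi M$ for an integer $M$, and $W_N=\pm\frac14+O(1/k)$. The sign here is the *sign* of $w$. For end values $\xi$ and $\xi'+2\pi M$, write $x_1=A(\xi,\xi')$ and $x_{N-1}-2\pi M=B(\xi,\xi')$. Put

$$\Theta(\xi)=h(\xi)-A(\xi,\xi)-rB(\xi,\xi). \tag{5}$$

On $|\xi-\pi/2|\le1$ this function has a nondegenerate maximum $m$, at a point $\xi_*=\pi/2+O(1/k)$. Also $K=-\Theta''(\xi_*)/2=k/2+O(1)$. By Lemma 1,

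$$\partial_km=2+O(1/k),\qquad \frac{\partial_rm}{k}=\frac1{1-r}\pm\frac14+O(1/k). \tag{6}$$

Hence $\Gamma_w=\{m=0\}$ is a smooth curve in the parameter plane. Call an arc *admissible* for a sign if it lies on a line $r=\text{const}$, or on a curve $\Gamma_{w'}$ of the opposite sign. By eq. (6), the derivative of $m$ along an admissible arc is bounded away from zero, uniformly in $w$.

Three successive passes $\xi_0,\xi_1,\xi_2$ joined by $w$ satisfy $A(\xi_1,\xi_2)+rB(\xi_0,\xi_1)=h(\xi_1)$. Let $D_*$ be the value of $D$ at $\xi=\xi'=\xi_*$, and set
$$\Lambda=-KD_*,\qquad X=\Lambda(\xi-\xi_*),\qquad b=r^N,\qquad \mu=-KD_*^2m .$$
Subtracting eq. (5) and using eq. (4), we obtain

$$q_2\,(X_2-X_1)=b\,q_0\,(X_1-X_0)+\mu+q_1X_1^2. \tag{7}$$

Here $q_0$ and $q_2$ are averages of $D_*/D$, and $q_1$ is defined by $\Theta=m-K(\xi-\xi_*)^2q_1$. They are holomorphic, and $|q_i-1|\le\max|X_j|/|\Lambda|$ as long as $\max|X_j|\le|\Lambda|/100$.

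The pair $(X_0,X_1)$ is a local coordinate on phase space. In it the return map is $R(X_0,X_1)=(X_1,Q(X_0,X_1))$. As $N\to\infty$, $Q$ approaches $X_1+X_1^2+\mu$ on bounded sets, together with its derivatives. The curve $\Gamma_w$ is the saddle-node curve of $R$.

**Lemma 3.** *For every $p$, either sign and every $\eta>0$, there are two finite codes such that every word beginning with the first and ending with a translate of the second has that sign and satisfies $|m(p)|<\eta$.*

*Proof.* For integers $0=n_0,n_1,\dots$ put $\hat W_{-j}=2\pi(n_{j+1}-n_j)/k-1/(1-r)$. Fix $n_1$ so that $\hat W_0=\pm\frac14+O(1/k)$, and require $|\hat W_{-j}|\le\frac14$ for $j\ge1$. Then
$$\bar x_0=\pi/2,\qquad \bar x_{-j}=-2\pi n_j+\arcsin(\hat W_{1-j}-r\hat W_{-j})$$
is a backward code. It defines $x_{-1}=u(\xi)$ as a function of $x_0=\xi$. We claim that for each such $u$ and each $0<\delta\le1$ there is another, $u'$, with

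$$r\delta/250\le|u'(\xi)-u(\xi)|\le\delta\qquad(|\xi-\pi/2|\le1,\ \xi\text{ real}). \tag{8}$$

Add an integer $l$ to $n_{j+1},n_{j+2},\dots$. This changes only $\hat W_{-j}$, and for one choice of sign all $1\le|l|\le k/30$ are allowed. The term $x_{-j-1}$ moves by $2\pi|l|$, up to an error $1.2$. Near $x_{-j}$ we have $0.8k\le h'\le1.1k$, so by eq. (2) this term moves by $2\pi r|l|/k$, within a factor $1.6$. By eq. (4), $u$ moves by $|l|S_j$ within a factor $2$, where $S_j=2\pi r^j/(k|D|)$ and $D$ belongs to $\bar x_{-j},\dots,\bar x_0$.

We have $S_1=2\pi r/k$ and $r/(2k)\le S_{j+1}/S_j\le2/k$. Take the first $j$ with $S_j\le\delta/2$, and the largest allowed $|l|$ with $|l|S_j\le\delta/2$. This gives eq. (8).

For a forward code $\bar x_0=\pi/2,\dots,\bar x_n$, let $A_n(\xi,\zeta)$ be the term $x_1$ for end values $\xi,\zeta$, and let $D_n$ be its determinant. Thus $A_1=\zeta$ and $D_1=1$. Put
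$$V_n(u,\zeta)=\max_{|\xi-\pi/2|\le1}\,[\,h(\xi)-A_n(\xi,\zeta)-ru(\xi)\,].$$
The maximum is attained at $\pi/2+O(1/k)$, and $V_n$ has slope $-(1+O(1/k))/D_n$ in $\zeta$.

We construct inductively a code and a function $u$ such that $V_n(u,\cdot)$ has a zero $\zeta$ within $1$ of $\bar x_n$. For $n=1$ this just defines $\bar x_1$. If $\zeta$ is not regular, apply eq. (8) with $\delta=1/(2|D_n|)$. The zero moves by an amount between $r^2/600$ and $0.6$, and so becomes regular.

Now redefine $\bar x_n=\zeta$, and let $\bar x_{n+1}$ be the next term of the maximizing solution. The functions $A_{n+1}(\cdot,\bar x_{n+1})$ and $A_n(\cdot,\zeta)$ agree at the old maximizer. By eq. (4) their derivatives differ by $O(1/|D_{n+1}|)$. Both maximizers are $\pi/2+O(1/k)$, so $V_{n+1}(u,\bar x_{n+1})=O(1/(k|D_{n+1}|))$. This completes the induction.

Take the forward code with $n$ large and a long final piece of the code of $u$. By eq. (4), $m$ differs from $V_n(u,\zeta)=0$ by as little as we wish. ∎

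By steering, such words exist with arbitrarily large $N$. Their curves $\Gamma_w$ cross any admissible arc through $p$ within a distance $O(\eta)$. Close to the crossing, $\mu$ takes the value $-1/4$, where $X+X^2+\mu$ has a superattracting fixed point. For large $N$ this gives an interior sink of period $N$. Since sinks persist, **parameters with any given number of interior sinks are open and dense on every line $r=\text{const}$**, and hence in the plane.

Third, we come to the main step. Just beyond a saddle-node, an orbit waits for a long time in a narrow channel. The wait makes the Jacobian of the return map as small as we please, but it does not shrink the set of orbits involved. We tune the resulting one-dimensional map to lie just past its boundary crisis.

**Proposition.** *Let $p$ have two interior sinks, let $\Gamma'$ be an arc through $p$ that is admissible for a given sign, and let $n\ge5$. Arbitrarily near $p$, the arc $\Gamma'$ crosses an arc $\Gamma$ of a curve $\Gamma_w$ of that sign, for which there are $\sigma,\epsilon_*>0$ with the following property.*

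*Let $\Gamma''$ be any smooth arc crossing $\Gamma$ transversally, and let $0<\epsilon'<\epsilon_*$. Then $\Gamma''$ contains parameters, arbitrarily near the crossing, in a neighborhood of which*

*(a) $f(\epsilon)>\sigma$ for $\epsilon'\le\epsilon\le\epsilon_*$;*

*(b) $\displaystyle\limsup_{\epsilon\to0}\frac{\log f(\epsilon)}{\log\epsilon}\le\frac5{n-1}$ and $\displaystyle\dim_H(\partial\mathcal B_1\cap\partial\mathcal B_2)\ge2-\frac3{n+1}$.*

The point is that $\sigma$ depends neither on $\epsilon'$ nor on $\Gamma''$.

*Proof.* Take words from Lemma 3 with a long middle stretch of constant phase, either $0$ or $\pi/3$. Let $p_N$ be the crossing of $\Gamma_w$ with $\Gamma'$. Along a subsequence, $\log|\Lambda|/\log(1/b)$ at $p_N$ has a limit $\nu$. By eq. (4), $N^{-1}\log|\Lambda|$ is asymptotically $\log k+O(1/k)$ for the first phase and $\log(k/2)+O(1/k)$ for the second. For small $\eta$ the two values of $\nu+1$ are thus distinct, and their ratio is less than $2$. We choose the phase so that
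$$2^J<\nu+1<2^{J+1}\quad\text{for some integer }J\ge1 .$$

Below, $o(1)$ refers to $N\to\infty$, and $N$ is finally fixed large. Parameters are kept so near $p_N$ that $\mu=o(1)$ and that $\Lambda$ and $b$ vary by factors $1+o(1)$. The arc $\Gamma$ is a short piece of $\Gamma_w$ through $p_N$. The constants $c$, $C$ and those in $\asymp$ are independent of $N$. A bound is called *uniform* if it may depend on $N$, but not on the parameter or on the quantities $T$, $\delta$, $\gamma$ introduced below.

*Step 1: the channel.* Let $X_j^\circ$ be the $R$-orbit of $(-\frac12,-\frac14)$, and let $d_j=X_j^\circ-X_{j-1}^\circ$. We follow it while $X_j^\circ\le3\times10^4$. For $\mu\ge0$, eq. (7) shows that it increases. If $\mu>0$, then $d_j\ge\mu/2$ and the orbit escapes. If $\mu=0$, then $Q(0,0)=0$ gives $X^\circ_{j+1}=(1+X_j^\circ+o(1))X_j^\circ+o(1)X_{j-1}^\circ$, and by induction the orbit stays negative.

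Let $\mu>0$, and write $\partial_0,\partial_1$ for derivatives in the two coordinates. The ratios $\lambda_j=d_{j+1}/d_j$ satisfy $\lambda_1=\frac14+o(1)$ and
$$\lambda_j=\overline{\partial_1Q}+\overline{\partial_0Q}/\lambda_{j-1},$$
where the bars denote averages over the last step. The first term is at least $0.49$ and $\partial_0Q=o(1)$, so $\lambda_j\ge0.2$.

Consider a complex orbit that so far satisfies $|X_j-X_j^\circ|\le d_j/10$. Take a tangent vector with $|\dot X_0|\le\tau|\dot X_1|$, where $\tau=(\sup|\partial_0Q|)^{-1/2}\to\infty$. The ratios $\tilde\lambda_j=\dot X_{j+1}/\dot X_j$ obey the same recursion with the derivatives taken at $(X_{j-1},X_j)$, where $|\partial_1Q|\ge0.4$. Hence $|\tilde\lambda_j|\ge0.2$ and
$$|\tilde\lambda_j-\lambda_j|\le\tfrac12|\tilde\lambda_{j-1}-\lambda_{j-1}|+Cd_j .$$
Since $\sum d_j\le C$, the sum $\sum|\tilde\lambda_j-\lambda_j|$ is bounded, however long the passage. Thus $|\dot X_j|\asymp|\dot X_1|d_j$, which gives

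$$|\partial_1X_j|\asymp d_j,\qquad |\partial_0X_j|=o(1)\,d_j. \tag{9}$$

Integrating eq. (9), we see by induction on $j$ that the assumption $|X_j-X_j^\circ|\le d_j/10$ holds on a bidisc $\mathbb B$ about $(-\frac12,-\frac14)$. Its radius $\kappa$ is an absolute constant.

If $10\le X_T^\circ\le3\times10^4$, then $d_T\asymp1$. After reducing $\kappa$, the derivative $\partial_1X_T$ is constant within one percent on $\mathbb B$. The map $\mathcal T_T=(X_{T-1},X_T)$ then takes the line $X_0=-\frac12$ to a graph $X_{T-1}=\gamma_T(X_T)$ over $\Delta(X_T^\circ,3\kappa')$, where $\kappa'$ is a small absolute constant.

*Step 2: the way back.* Put $\rho=r_-/200$ and $\xi^\circ=\xi_*+\rho\,\mathrm{sgn}\Lambda$, which is regular. Form a *linking code* as follows.

- Follow $w$, with its last phase replaced by $\xi^\circ$.
- Steer to a term $\bar x_\star\in2\pi\mathbb Z$ of speed $0$.
- Steer to $\xi^\circ$, and follow $w$ with its first phase replaced by $\xi^\circ$.

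The incoming speed needed at the last junction is $\pm\frac14+(1-\sin\xi^\circ)/r+O(1/k)$, which is allowed.

Define $E_H=\rho|\Lambda|$ and $E_{j-1}=\sqrt{E_j}$, with $H$ chosen so that $10^2\le E_1<10^4$. Define also $Y_0=\rho|\Lambda|$ and $Y_j=\sqrt{bY_{j-1}}$. Then $Y_j=b^{1-(\nu+1)2^{-j}+o(1)}$, so $Y_J\to\infty$ and $bY_J\to0$.

We seek an orbit that makes passes $X_0,\dots,X_H$, follows the linking code, and then makes passes $X'_0,\dots,X'_{J+1}$. The values $|X_0|\le10^5$ and $|X'_{J+1}|\le10$ are prescribed. The linking code runs from $X_{H-1}$ to $X'_1$. By Lemma 1 it determines $X_H=E_H(1+O(1/k))$ and $X'_0=Y_0(1+O(1/k))$ as holomorphic functions of these two values.

For each remaining pass, solve eq. (7) for the squared term and take the square root. On the polydisc
$$|X_j/E_j-1|<\tfrac12\quad(0<j<H),\qquad |X'_j/Y_j-1|<\tfrac12\quad(0<j\le J),$$
the radicands are dominated by $X_{j+1}$ and by $bX'_{j-1}$, respectively. They lie within $54\%$ of $E_j^2$ and $Y_j^2$. The polydisc is therefore mapped into the one with $\frac13$ in place of $\frac12$.

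A holomorphic map of a polydisc into a compact subset of itself has exactly one fixed point, which is attracting (Earle–Hamilton [21]). So the required orbit exists, is holomorphic in the data, continuous in $p$, and real for real data.

The same argument gives two other kinds of route. We may stop at a prescribed $x_\star\in\Delta(\bar x_\star,100)$. Or we may replace $\bar x_\star$ by $\bar x_\star\pm2\pi$ and continue into $\mathcal B_1$ or $\mathcal B_2$ by Lemma 2.

On all these routes, $X_1$ lies within $o(1)$ of a single real number $E\in[50,2\times10^4]$. Indeed, for fixed $j$ we have $X_{j+1}=X_j+X_j^2+o(1)$. The difference between two solutions, divided by $E_j$, therefore contracts by a factor $\frac34$, up to $o(1)$, at each backward step. Since $H\to\infty$, the claim follows.

Now let $X_0=\gamma(X_1)$ be a holomorphic graph over $\Delta(E,\kappa')$, real on the real axis, with $|\gamma|\le10^5$. For each $X\in\Delta(0,10)$, exactly one point of the graph follows the full route with $X'_{J+1}=X$. Write its coordinate as $X_1=\psi(X)$, and put $X'_J=\gamma_1(X)$.

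The map $\psi$ is univalent, because the forward orbit recovers $X$. We have $\psi=E+o(1)$, so $\psi'=o(1)$ on $\Delta(0,5)$. There $|\psi'|$ is also uniformly bounded below, since $\psi^{-1}$ comes from a fixed iterate of the map.

In the same way, $X_1$ is a univalent function of $x_\star$, and hence monotone for real $x_\star$. On the full route $x_\star=\bar x_\star+O(1/k)$, whereas on the routes into the basins $x_\star=\bar x_\star\pm2\pi+O(1/k)$. Consequently:

$(\ast)$ On each side of $\psi([-1,0])$, and within $o(1)$ of $E$, the real graph contains an interval of each basin, of uniformly positive length.

The length is uniform because a fixed iterate takes a point of the interval into a fixed compact subset of the basin.

*Step 3: a one-dimensional limit.* Move along $\Gamma''$ into the side $\mu>0$. By Step 1, for every large $T$ there is a subarc on which $X_T^\circ$ runs from $E-\kappa'$ to $E+\kappa'$. These subarcs tend to the crossing as $T\to\infty$. On them, apply Step 2 to $\gamma=\gamma_T$.

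Since $bY_J\to0$, eq. (7) gives
$$R(\gamma_1(X),X)=\bigl(X,\,-\tfrac14+(X+\tfrac12)^2+o(1)\bigr).$$
This point is in $\mathbb B$ for $X\in\Delta(-\frac12,\kappa/2)$. Let $P(X)$ be the second coordinate of its image under $\mathcal T_T$. By eq. (9) and Rouché's theorem, $P$ has a real critical point $X_c=-\frac12+o(1)$, with $P''(X_c)\asymp1$ positive and $P(X_c)=X_T^\circ+o(1)$. Put
$$\ell=\frac{2\psi'(X_c)}{P''(X_c)}=o(1),\qquad a=\frac{P(X_c)-\psi(X_c)}{\ell\,\psi'(X_c)} .$$

Let $g$ be the map $\psi^{-1}\circ P$ in the coordinate $Z=(X-X_c)/\ell$. By Taylor's formula and Koebe's distortion theorem, $Z'=g(Z)$ is given by

$$Z'\,(1+O(\ell Z'))=a+Z^2\,(1+O(\ell Z)). \tag{10}$$

In particular, $g=Z^2+a+o(1)$ on $\Delta(0,10)$ when $|a|\le3$, and its critical point is $0$.

Along our subarc, $a$ varies continuously from large negative to large positive values. Let $\beta$ be the fixed point of $g$ near $2$. For any small $\delta>0$, the intermediate value theorem gives a parameter $p_T$ with
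$$g^2(0)=\beta+\delta,\qquad a=-2+O(\delta)+o(1).$$

Fix $\delta$ and let $T\to\infty$. By Montel's theorem, $\mathcal T_T$ converges on $\mathbb B$ along a subsequence, to a map $\mathcal T=(\mathcal T^1,\mathcal T^2)$. The objects $\gamma_T,\psi,P,X_c,\ell,g$ converge with it, and from now on these letters denote the limits.

The Jacobian of $\mathcal T_T$ is at most $(\sup|\partial_0Q|)^{T-1}\to0$. Hence $\mathcal T^1$ is constant on the level curves of $\mathcal T^2$. By eq. (9), the level curves with values in $\Delta(E,\kappa')$ are graphs over the $X_0$-disc, so they meet the line $X_0=-\frac12$. Thus $\mathcal T$ sends all of them into the single limit curve $\gamma$.

Define
$$\Xi(z)=\frac{\psi^{-1}(\mathcal T^2(z))-X_c}{\ell}.$$
In the coordinates $(Y,Z)=(X_0,\Xi)$ on $\mathbb B$, the true return maps at $p_T$ consist of the channel, the way back, and one application of $R$. They converge holomorphically to
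$$(Y,Z)\mapsto(X_c+\ell Z,\;g(Z)).$$

Let $O_i$ be the set of real $Z$ such that, for some $j\ge0$, the point of $\gamma$ above $P(X_c+\ell g^j(Z))$ is defined and lies in $\mathcal B_i$ at the limit parameter. This set is open, and $g^{-1}(O_i)\subset O_i$. If $\Xi(z)\in O_i$, then a fixed neighborhood of $z$ lies in $\mathcal B_i$ at $p_T$ for all large $T$. This holds because only finitely many returns are involved and the basins are open.

*Step 4: both sets have uniformly positive density.* Take the interval of $\mathcal B_i$ given by $(\ast)$ to the right of $\psi([-1,0])$. By Koebe's theorem, its distance from $\psi(X_c)$ is at least $c|\psi'(X_c)|$, and this distance is $o(1)$. Its pull-back by $P$ therefore contains a point $Z^*>0$ that is large but has $\ell Z^*=o(1)$.

By eq. (10), the positive inverse branch of $g$ is defined up to $Z^*$ and is approximately $\sqrt{Z'+2}$. A uniformly bounded number of pull-backs brings $Z^*$ into $[2.6,5]$. The derivatives involved are uniformly bounded, so $O_i$ contains an interval of uniform length in $[2.5,6]$. Pulling it back further towards $\beta$, with bounded distortion, we find an interval of $O_i$ in $(\beta,\beta+\delta)$ of length at least $c_1\delta$. Here $c_1>0$ is uniform.

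Let $\beta'$ be the other preimage of $\beta$, and let $G=\{Z: g(Z)<\beta'\}$ be the escape gap around $0$. We have $|G|\asymp\sqrt\delta$. The map $g^2$ takes $G$ onto $(\beta,\beta+\delta]$ with derivative $O(\sqrt\delta)$. Hence $|O_i\cap G|\ge c\,c_1|G|$.

Slit $\Delta(0,5)$ along the real rays $Z\le g(0)$ and $Z\ge g^2(0)$. Both inverse branches of $g$ are univalent on the slit disc and map it into itself, and so do all their compositions. Koebe's theorem now has two consequences.

- The compositions have distortion on $[\beta',\beta]$ bounded in terms of $\delta$. Each generation of gaps thus removes a definite fraction of what remains, and the preimages of $G$ fill $[\beta',\beta]$ up to a null set.
- On $G\subset\Delta(0,\frac12)$ their distortion is bounded by an absolute constant, since $\Delta(0,1)$ lies in the slit disc. Each preimage of $G$ therefore has length $O(\sqrt\delta)$ and contains a fraction at least $c\,c_1$ of $O_i$.

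It follows that there is a uniform $c_2>0$ such that

$$|O_i\cap U|\ge c_2|U|\quad\text{for every interval }U\subset[-1,1]\text{ with }|U|\ge C\sqrt\delta. \tag{11}$$

*Step 5: proof of (a).* Regard $\Xi$ as a function of $(t,v)$ near its zero $z_0$ on the line $X_0=-\frac12$. It is holomorphic and bounded on a ball of uniform radius, and $|\nabla\Xi(z_0)|$ is uniformly bounded below. So there is a uniform $\epsilon_*$ such that, on the real disc of radius $3\epsilon_*$ about $z_0$, we have $|\Xi|\le1$ and $\nabla\Xi$ is constant within one percent. This disc lies in the annulus.

Choose $\delta$ small in terms of $\epsilon'$. Applying eq. (11) along lines parallel to $\nabla\Xi(z_0)$, we find that $\Xi\in O_1$ on a fraction at least $c\,c_2$ of the disc of radius $\epsilon_*$.

Take such a point $z$ and $\epsilon\in[\epsilon',\epsilon_*]$. The circle of radius $\epsilon$ about $z$ has an arc of angle $1$ along which $\Xi$ is monotone, with derivative constant within a factor $2$. By eq. (11), $\Xi\in O_2$ on a fraction at least $c\,c_2$ of that arc. The pairs so obtained have probability at least $2\sigma$, where $\sigma>0$ is uniform.

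By the end of Step 3 and Fatou's lemma, $\liminf f(\epsilon_T)\ge2\sigma$ at $p_T$ for every convergent sequence $\epsilon_T\in[\epsilon',\epsilon_*]$. Hence (a) holds at $p_T$ for large $T$. Fatou's lemma also shows that $f$ is jointly lower semicontinuous in $(p,\epsilon)$, so (a) persists in a neighborhood.

*Step 6: proof of (b).* The $n$th iterate of $Z^2-2$ is $2\cos\vartheta\mapsto2\cos2^n\vartheta$. There are at least $2^{n-2}$ disjoint closed intervals in $(-1,1)$ that it maps onto $[-1,1]$. On them its derivative has modulus between $0.86\cdot2^n$ and $1.16\cdot2^n$.

Take $N$ large, $\delta$ small and then $T$ large. By Step 3, the $n$th iterate of the return map has a horseshoe in the rectangle $|Y+\frac12|\le\kappa/2$, $|Z|\le1$. It has $2^{n-2}$ vertical strips, and horizontal expansion between $2^{n-1}$ and $2^{n+1}$. By Step 4, the rectangle also contains a full vertical strip of each basin. These facts persist at nearby parameters. In the rest of this step, constants may depend on the horseshoe.

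At depth $j$ there are $2^{(n-2)j}$ strips. Each has width at most $C2^{-(n-1)j}$, and contains a vertical substrip of each basin of width at least $c2^{-(n+1)j}$.

Given a small $\epsilon$, take the first $j$ for which the strips are much narrower than $\epsilon$, so that $\epsilon\asymp2^{-(n-1)j}$. The middle halves, in height, of the $\mathcal B_1$-substrips have total area at least $c2^{-3j}$. A circle of radius $\epsilon$ centered in one of them crosses the $\mathcal B_2$-substrip of the same strip over an angle at least $c2^{-2j}$. Thus
$$f(\epsilon)\ge c2^{-5j}\asymp\epsilon^{5/(n-1)} .$$

Points that belong to strips of every depth lie in $\partial\mathcal B_1\cap\partial\mathcal B_2$. On each horizontal segment they form a Cantor set whose $2^{(n-2)j}$ pieces of depth $j$ are separated by at least $c2^{-(n+1)j}$. By the mass distribution principle, it has dimension at least $(n-2)/(n+1)$. A plane set whose slices over an interval all have dimension at least $s$ has dimension at least $1+s$ (Marstrand's slicing theorem; see ref. 22, Chap. 7). This proves (b). ∎

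*Proof of Theorem 2.* The existence of infinitely many interior sinks is a residual property, by the remark after Lemma 3.

Fix a parameter interval with rational ends and two interior sinks that persist on it. There are only countably many such choices, and every pair of interior sinks occurs in one of them. Apply the Proposition with $\Gamma'$ and $\Gamma''$ both on the line $r=\text{const}$, and with $\epsilon'$ so small that $\epsilon'<1/n$ and $\phi(\epsilon')<\sigma$. For each $n$ we obtain an open dense subset of the interval on which (b) holds and $f(\epsilon)>\phi(\epsilon)$ for some $\epsilon<1/n$. Discard the complements of all these sets, which together form a meager set. Since $f\le1$, the theorem follows. ∎

*Proof of Theorem 1.* Density was shown above. Let $U_0$ be a small neighborhood of the given parameter, on whose closure the two sinks persist and remain interior. We construct:

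- open sets $U_j$ with $\overline{U}_{j+1}\subset U_j$;
- arcs $\Gamma_j$ of alternating sign that meet $U_j$, with the constants $\sigma_j,\epsilon_{*j}$ given by the Proposition for $n=j+5$;
- numbers $\epsilon_j\le\epsilon_{*j}$, decreasing to $0$, with $\phi<\sigma_j$ on $(0,\epsilon_j]$.

The arc $\Gamma_0$ comes from a line $r=\text{const}$. Given stage $j$, apply the Proposition to $\Gamma'=\Gamma_j$. This yields an arc $\Gamma_{j+1}$ of the opposite sign that crosses $\Gamma_j$ inside $U_j$, together with $\sigma_{j+1}$ and $\epsilon_{*,j+1}$. Only now choose $\epsilon_{j+1}<\epsilon_j/2$, small enough to meet the third requirement.

Then use the property of $\Gamma_j$ with $\Gamma''=\Gamma_{j+1}$ and $\epsilon'=\epsilon_{j+1}$. It gives a point of $\Gamma_{j+1}\cap U_j$ and a neighborhood $U_{j+1}$ of that point on which (b) holds and
$$f>\sigma_j>\phi\quad\text{on }[\epsilon_{j+1},\epsilon_j].$$
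At any point of $\bigcap U_j$ we have $f>\phi$ on all of $(0,\epsilon_0]$, and the common boundary has dimension $2$. ∎

The long transients noticed in ref. 4 are equally unrestricted. Let $\Pi_n$ be the fraction of the annulus that belongs to $\mathcal B_1\cup\mathcal B_2$ but does not enter fixed small neighborhoods of the two sinks within $n$ bounces. The map (1) is Lipschitz. So for large $n$, a point that does enter has the same fate as all points within $\exp(-n^2)$ of it, and therefore $\Pi_n\ge f(\exp(-n^2))$. By Theorem 1, $\Pi_n$ can decay more slowly than any prescribed sequence tending to zero. In particular, every positive moment of the transient time can be infinite.

Our basins are open, so, as pointed out in ref. 4, they are not riddled. However, $f(\epsilon)\to0$ for *any* two disjoint measurable sets, because translation is continuous in $L^1$. Theorem 1 is therefore optimal. It also allows us to take for $\phi$ the uncertain fraction of any given pair of truly riddled or intermingled basins. Two periodic attractors of the bouncing particle can then be more uncertain than that pair at every small scale.

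The results have some limits. They require a large frequency, and say nothing about the particular values $r=0.39$, $\omega=1.5852$ of ref. 4. The parameter sets are dense or residual, and we do not claim that they have positive measure. The two sinks need not be the only attractors, and the scale below which $f>\phi$ may be extremely small.

In summary, the riddled-like basins of the bouncing map can be as uncertain as any basins can be. For every restitution constant, generic large frequencies give an uncertainty exponent of exactly zero and a boundary of Hausdorff dimension exactly two. When both parameters are varied, a dense set of them makes the uncertainty decay more slowly than any prescribed law. The mechanism combines a slow passage through a saddle-node with a boundary crisis, and uses neither a symmetry nor an invariant subspace.

---

1. E. Fermi: Phys. Rev. **75** (1949) 1169.
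2. P. J. Holmes: J. Sound Vib. **84** (1982) 173.
3. R. M. Everson: Physica D **19** (1986) 355.
4. S. Fukano, Y. Hayase and H. Nakanishi: arXiv:nlin/0206006.
5. C. Grebogi, S. W. McDonald, E. Ott and J. A. Yorke: Phys. Lett. A **99** (1983) 415.
6. U. Feudel, C. Grebogi, B. R. Hunt and J. A. Yorke: Phys. Rev. E **54** (1996) 71.
7. Y.-C. Lai and C. Grebogi: Phys. Rev. Lett. **83** (1999) 2926.
8. M. Woltering and M. Markus: Phys. Rev. Lett. **84** (2000) 630.
9. J. C. Alexander, J. A. Yorke, Z. You and I. Kan: Int. J. Bifurcation Chaos **2** (1992) 795.
10. I. Kan: Bull. Amer. Math. Soc. **31** (1994) 68.
11. A. Gorodetski: Commun. Math. Phys. **309** (2012) 155.
12. S. Aubry and G. Abramovici: Physica D **43** (1990) 199.
13. S. E. Newhouse: Publ. Math. IHÉS **50** (1979) 101.
14. P. Duarte: Ann. Inst. H. Poincaré Anal. Non Linéaire **11** (1994) 359.
15. J. Palis and F. Takens: *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations* (Cambridge University Press, 1993).
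16. L. J. Díaz, J. Rocha and M. Viana: Invent. Math. **125** (1996) 37.
17. M. Shishikura: Ann. of Math. **147** (1998) 225.
18. E. Bedford, J. Smillie and T. Ueda: Commun. Math. Phys. **350** (2017) 1.
19. P. Berger: arXiv:1801.05628.
20. P. Berger and S. Biebler: arXiv:2001.08649.
21. C. J. Earle and R. S. Hamilton: Proc. Sympos. Pure Math. **16** (1970) 61.
22. K. Falconer: *Fractal Geometry*, 2nd ed. (Wiley, 2003).
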